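\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The sharp range of dependence]{The sharp range of dependence for the real zeros of random trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of real zeros of trigonometric polynomials of degree $n$ with dependent, non-Gaussian coefficients. For weakly stationary $m_n$-dependent coefficients with uniformly integrable squares and non-degenerate spectral density, we prove that this number is asymptotic to $2n/\sqrt3$ in $L^1$ whenever $m_n=o(\sqrt n)$, and that no larger range is admissible. The range previously known was $n^\gamma$ with $\gamma<1/14$ at best. For any non-constant stationary sequence with finite variance and trivial tail, the same asymptotics holds almost surely. Both results rest on a deterministic inequality which removes the need for anti-concentration estimates.
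\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Universality of the number of real zeros}
A trigonometric polynomial of degree $n$ with independent standard Gaussian coefficients has on average about $2n/\sqrt3$ zeros in a period \cite{Dun66}. One calls this asymptotics universal because it survives many changes in the law of the coefficients. The purpose of this article is to determine how much dependence it can withstand.

For independent and identically distributed coefficients, a finite variance is enough for the convergence of the mean \cite{Fla17}; see \cite{IKM16,NV22} for the local picture. Almost sure convergence was proved in \cite{AP21} for symmetric laws with four moments, and exponential concentration in \cite{NZ24} under stronger assumptions on the tails. The passage from local to global asymptotics for heavy-tailed laws is the subject of the recent preprint \cite{AMPP26}.

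For stationary Gaussian coefficients, the relevant object is the density $\psi$ of the absolutely continuous part of the spectral measure. Extending \cite{ADP19}, Angst, Pautrel and Poly \cite{APP22} obtained the universal mean when $\log\psi\in L^{1+\eta}$. They obtained almost sure convergence when there is no singular part and $\psi$ has some Besov regularity and a negative moment.

The case of coefficients which are neither independent nor Gaussian was opened by Angst, Nguyen and Poly \cite{ANP24}, whose results are, to our knowledge, the best available. They consider $m_n$-dependent coefficients with $2+\eta$ moments, whose spectral densities converge uniformly to a limit bounded away from zero. They prove the convergence of the mean for
\[
m_n=O(n^{\gamma}),\qquad \gamma<\frac{\eta}{2(5+7\eta)},
\]
and suggest that the optimal exponent should be closer to $\eta/(2(1+\eta))$. They also treat functions of a Gaussian sequence with a smooth and positive spectral density. We show below that the optimal exponent is $1/2$ for every $\eta$, and we identify the threshold exactly.

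\subsection{The model and notations}
We put $c_{k,n}=a_{k,n}-ib_{k,n}$ and consider
\[
f_n(x):=\sum_{k=1}^n a_{k,n}\cos(kx)+b_{k,n}\sin(kx)=\re\sum_{k=1}^n c_{k,n}e^{ikx}.
\]
The real arrays $(a_{k,n})$ and $(b_{k,n})$ may depend on each other, and one of them may vanish. We write $\NN(f,I)$ for the number of zeros of $f$ in an interval $I$, with the convention $\NN(0,I)=0$. Thus $\NN(f_n,[0,2\pi))\le 2n$.

The symbols $\PP$ and $\E$ refer to the coefficients. We let $X$ be an independent uniform point of $\mathbb T=\mathbb R/2\pi\mathbb Z$, with law $\PP_X$ and expectation $\E_X$, and $\|\cdot\|_p$ is the norm of $L^p(\PP_X)$. The spectral measure $\mu$ of a stationary sequence $(u_k)$ is defined by $\E[u_{k+h}\bar u_k]=\int e^{-ihx}\mu(dx)$. Densities and convolutions are taken with respect to $\PP_X$.

\subsubsection{The $m_n$-dependent case}
Here $m_n\ge1$, and for each $n$ the families $(c_{k,n})_{k\in A}$ and $(c_{k,n})_{k\in B}$ are independent whenever $A,B\subset\{1,2,\dots\}$ are at distance greater than $m_n$. We use the following conditions.
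\begin{enumerate}
\item[{\bf (B.1)}] We have $\E[c_{k,n}]=0$ and $\E[c_{k,n}\bar c_{l,n}]=\rho_n(k-l)$, with $\rho_n(0)=1$.
\item[{\bf (B.2)}] The family $(|c_{k,n}|^2)_{k,n\ge1}$ is uniformly integrable.
\item[{\bf (B.3)}] The spectral densities $\psi_n(x)=\sum_{|h|\le m_n}\rho_n(h)e^{ihx}$ satisfy
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP_X(\psi_n(X)\le\delta)=0.
\]
\end{enumerate}
After division of the coefficients by $\sqrt2$, Conditions (A.1)--(A.3) of \cite{ANP24} imply (B.1)--(B.3). The densities $\psi_n$ need not converge. By compactness, (B.3) is automatic when $m_n$ is bounded.

\subsubsection{Stationary sequences}\label{sec.regular}
Let $T$ be an invertible ergodic measure-preserving transformation of a probability space. Let $\FF_0\subset T^{-1}\FF_0$ be a sub-$\sigma$-field and set $\FF_k=T^{-k}\FF_0$. We call a sequence \emph{regular} if it has the law of $(u_0\circ T^k)_{k\in\mathbb Z}$ for some such system and some complex $u_0\in L^2$ such that
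\[
u_0\ \text{is measurable for}\ \textstyle\bigvee_k\FF_k,\qquad \E\left[u_0\,\middle|\,\bigcap_k\FF_k\right]=0.
\]
For instance, any centered square-integrable function of an i.i.d.\ sequence, causal or not, generates a regular sequence. A regular sequence always has a spectral density, see \eqref{eq.psi}.

\subsection{Main results}
Our first result gives universality throughout the range $m_n=o(\sqrt n)$.

\begin{theorem}\label{theo.mdep}
Let $(c_{k,n})$ be an $m_n$-dependent array satisfying (B.1)--(B.3), with $m_n=o(\sqrt n)$. Then, for every interval $I\subset[0,2\pi]$,
\[
\E\left|\frac{\NN(f_n,I)}{n}-\frac{|I|}{\pi\sqrt3}\right|\xrightarrow[n\to\infty]{}0.
\]
In particular $\E[\NN(f_n,[0,2\pi])]/n\to2/\sqrt3$. More generally, (B.2) and $m_n=o(\sqrt n)$ can be replaced by the single weaker condition
\begin{equation}\label{eq.lind}
\forall\varepsilon>0,\qquad \frac1n\sum_{k=1}^n\E\left[|c_{k,n}|^2\ind_{\{m_n|c_{k,n}|>\varepsilon\sqrt n\}}\right]\xrightarrow[n\to\infty]{}0.
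\end{equation}
\end{theorem}

\begin{remark}
The Lindeberg condition for $m_n$-dependent sums \cite{Jan21}, which is used in \cite{ANP24} at each fixed point of the circle, has an additional factor $m_n$ in front of the sum in \eqref{eq.lind}. This factor is the origin of the exponent $\eta/(2(1+\eta))$. It disappears when one averages over the circle before truncating.
\end{remark}

The range cannot be enlarged, even for bounded or for strictly stationary coefficients with a flat spectrum.

\begin{theorem}\label{theo.sharp}
Let $\kappa>0$.
\begin{enumerate}[(i)]
\item For every $\varepsilon>0$, there is a uniformly bounded $\lfloor\kappa\sqrt n\rfloor$-dependent array $(a_{k,n})$, with centered uncorrelated entries of variance one in each row, such that if $(b_{k,n})$ is an independent copy, then
\[
\liminf_{n\to\infty}\frac{\E[\NN(f_n,[0,2\pi])]}{n}\ge2-\varepsilon.
\]
If $\kappa$ is large enough in terms of $\varepsilon$, the entries can be taken to be pairwise independent symmetric signs.
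\item There is a $\lfloor\kappa\sqrt n\rfloor$-dependent array $(c_{k,n})$, strictly stationary in $k$, with uniformly bounded moments of each order and satisfying (B.1) with $\psi_n\equiv1$, such that
\[
\limsup_{n\to\infty}\frac{\E[\NN(f_n,[0,2\pi])]}{n}<\frac2{\sqrt3}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The arrays in (i) satisfy Conditions (A.1)--(A.3) of \cite{ANP24} for every $\eta$, and they can be used along any subsequence on which $m_n\ge\kappa\sqrt n$. Hence, given $(m_n)$ and $\eta$, the mean is universal for all $m_n$-dependent arrays satisfying these conditions \emph{if and only if} $m_n=o(\sqrt n)$.
\end{remark}

When the coefficients $c_{k,n}=c_k$ form a single stationary sequence, no quantitative assumption on the dependence is needed, and the convergence is almost sure.

\begin{theorem}\label{theo.stat}
Suppose that $c_k=u_k+v_k$, where $(u_k)$ is regular with a spectral density $\psi$ that is positive almost everywhere, and $(v_k)$ is strictly stationary and square integrable with a singular (possibly zero) spectral measure. Then, almost surely, for every interval $I\subset[0,2\pi]$,
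\begin{equation}\label{eq.lln}
\frac{\NN(f_n,I)}{n}\xrightarrow[n\to\infty]{}\frac{|I|}{\pi\sqrt3}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor.stat}
The convergence \eqref{eq.lln} holds almost surely, and hence in $L^1$, in each of the following cases.
\begin{enumerate}[(a)]
\item The sequence $(c_k)_{k\in\mathbb Z}$ is strictly stationary, $c_0$ is square integrable and not almost surely constant, and $\bigcap_k\sigma(c_j,\ j\le k)$ is trivial.
\item The sequences $(a_k)$ and $(b_k)$ are independent copies of $(H(G_k))$, where $(G_k)$ is a stationary sequence of standard Gaussian variables with a spectral density $\psi_G$, and $H(G_0)$ is square integrable and non-constant. Moreover, either $\psi_G>0$ almost everywhere, or $H$ is not almost everywhere equal to a polynomial.
\item The sequences $(a_k)$ and $(b_k)$ are independent copies of a centered stationary Gaussian sequence, and the absolutely continuous part of its spectral measure has an almost everywhere positive density.
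\end{enumerate}
\end{corollary}

\begin{remark}
Case (a) contains all non-constant strongly mixing stationary sequences with finite variance, whatever the rate. Even for i.i.d.\ coefficients, it removes the symmetry and the fourth moment from the almost sure result of \cite{AP21}. Case (b) extends \cite[Theorem 1.3]{ANP24}, the result on functions of Gaussian sequences; for $H=\mathrm{sign}$, any spectral density is allowed. Case (c) removes the integrability and regularity assumptions of \cite{APP22}. The positivity of $\psi$ cannot be dropped from Theorem \ref{theo.stat}, since \cite{APP22} gives Gaussian examples with another limit in which $\psi$ vanishes on an arc.
\end{remark}

\subsection{Strategy of the proof}
As in \cite{AP21,APP22,ANP24}, and following an idea of Salem and Zygmund \cite{SZ54}, we look at $f_n$ in a window of length $2\pi/n$ placed at the point $X$:
\[
S_n(t):=\frac1{\sqrt n}f_n\Big(X+\frac tn\Big),\qquad t\in[0,2\pi].
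\]
Since $\NN(f_n,[0,2\pi))/n=\E_X[\NN(S_n,[0,2\pi))]$, two things are needed: a limit theorem for $S_n$, and the uniform integrability of its number of zeros. In \cite{ANP24} the second is derived from a rate of convergence and a small-ball estimate, which is the source of the restriction $\gamma<1/14$.

Our main observation is that the second follows from the first, for deterministic reasons. Jensen's formula is the usual tool to bound the number of zeros in a window, together with a small-ball estimate in that window, see for example \cite{NV22,NZ24}. We apply it instead to a whole run of consecutive windows, from one point where $|f_n|$ is not small to the next. The cost is linear in the length of the run, however small $f_n$ may be inside it. Only a qualitative limit theorem is then required, and Parseval's identity makes such a theorem stable under any perturbation of the coefficients that is small in quadratic mean.

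Section \ref{sec.clt} contains the limit theorem for $m_n$-dependent arrays, and Section \ref{sec.det} the deterministic inequality. They are combined in Section \ref{sec.ui} to prove Theorem \ref{theo.mdep}. Theorem \ref{theo.sharp} is proved in Section \ref{sec.sharp}, and stationary sequences are treated in Section \ref{sec.stat}.

\section{A Central Limit Theorem}\label{sec.clt}

For a continuous function $w:[0,1]\to\mathbb C$, set $\sigma_w^2:=\int_0^1|w(s)|^2ds$ and
\[
W_n(x):=\frac1{\sqrt n}\sum_{k=1}^nc_{k,n}\,w(k/n)e^{ikx},\qquad \Lambda_n:=\re W_n.
\]
If $w(s)=\sum_l\xi_le^{ist_l}$ with real $\xi_l$ and $t_l$, then
\begin{equation}\label{eq.fdd}
\Lambda_n(X)=\sum_l\xi_lS_n(t_l),\qquad \sigma_w^2=\sum_{l,l'}\xi_l\xi_{l'}\frac{\sin(t_l-t_{l'})}{t_l-t_{l'}}.
\end{equation}
Parseval's identity gives, for any coefficients,
\begin{equation}\label{eq.pars}
\|W_n\|_2^2\le\|w\|_\infty^2\,\frac1n\sum_{k=1}^n|c_{k,n}|^2.
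\end{equation}
Finally, for a continuous function $g:\mathbb T\to\mathbb R$, define
\[
\Delta_n(g,w):=\E_X\left[g(X)\left(e^{i\Lambda_n(X)}-e^{-\sigma_w^2\psi_n(X)/4}\right)\right].
\]

\begin{theorem}\label{theo.clt}
Let $(c_{k,n})$ be an $m_n$-dependent array satisfying (B.1) and \eqref{eq.lind}. Then $\frac1n\sum_{k\le n}|c_{k,n}|^2\to1$ in probability, and $\E|\Delta_n(g,w)|^2\to0$ for every continuous $g$ and every Lipschitz $w$.
\end{theorem}

In the proof we write $c_k$ and $m$ for $c_{k,n}$ and $m_n$. Implicit constants may depend on $g$ and $w$.

\subsection{Truncation and blocks}
By \eqref{eq.lind}, there are $\varepsilon_n\in(0,1)$ tending to zero such that, with $A_n:=\varepsilon_n\sqrt n/m$,
\[
\lambda_n:=\frac1n\sum_{k=1}^n\E\left[|c_k|^2\ind_{\{|c_k|>A_n\}}\right]\longrightarrow0.
\]
Since $1\le A_n^2+\lambda_n$, we have $A_n\ge1/2$ for large $n$, so that $m=o(\sqrt n)$. The variable $\frac1n\sum_{k\le n}|c_k|^2\ind_{\{|c_k|\le A_n\}}$ has mean $1-\lambda_n$ and variance at most $(2m+1)A_n^2/n\le3\varepsilon_n^2$. This proves the first assertion of the theorem.

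We now use Bernstein's blocks. Let $p:=\lceil m/\sqrt{\varepsilon_n}\rceil$ and cut $\{1,\dots,n\}$ alternately into long blocks of length $p$ and short blocks of length $m$. We start with a long block, and the last block may be incomplete. The short blocks contain at most $nm/p\le n\sqrt{\varepsilon_n}$ indices. Put $\tilde c_k:=0$ on the short blocks and
\[
\tilde c_k:=c_k\ind_{\{|c_k|\le A_n\}}-\E\left[c_k\ind_{\{|c_k|\le A_n\}}\right]
\]
on the long ones. If $\tilde\Lambda_n$ is built from $(\tilde c_k)$, then \eqref{eq.pars} yields
\begin{equation}\label{eq.trunc}
\E\,\|\Lambda_n-\tilde\Lambda_n\|_2^2\le\|w\|_\infty^2(\lambda_n+\sqrt{\varepsilon_n})\longrightarrow0.
\end{equation}
The long blocks are independent, and the contribution of each of them to $\tilde\Lambda_n(x)$ is centered and bounded by
\begin{equation}\label{eq.block}
2\|w\|_\infty\,pA_n/\sqrt n\le4\|w\|_\infty\sqrt{\varepsilon_n}.
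\end{equation}

\subsection{Covariance estimates}
Let $Y$ be an independent copy of $X$.

\begin{lemma}\label{lem.cov}
As $n\to\infty$,
\[
\E_X\left|\E[\Lambda_n(X)^2]-\tfrac12\sigma_w^2\psi_n(X)\right|\to0,\qquad \E_{X,Y}\big|\E[\Lambda_n(X)\Lambda_n(Y)]\big|\to0.
\]
\end{lemma}

\begin{proof}
We have $2\Lambda_n^2=|W_n|^2+\re W_n^2$. Since $w$ is Lipschitz and $|\rho_n|\le1$, uniformly in $x$,
\[
\E|W_n(x)|^2=\sum_{|h|\le m}\rho_n(h)e^{ihx}\left(\sigma_w^2+O(m/n)\right)=\sigma_w^2\psi_n(x)+O(m^2/n).
\]
Next, $\E[c_kc_l]$ is bounded by one and vanishes for $|k-l|>m$. So $\E[W_n(x)^2]$ is a trigonometric polynomial with at most $2n$ coefficients, each of size $O(m/n)$, and its squared $L^2$ norm is $O(m^2/n)$. Likewise, $\E[\Lambda_n(x)\Lambda_n(y)]$ is a combination of the $O(nm)$ characters $e^{i(\pm kx\pm ly)}$, $|k-l|\le m$, with coefficients $O(1/n)$. Its squared norm in $L^2(\mathbb T^2)$ is therefore $O(m/n)$.
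\end{proof}

\subsection{Convergence of the characteristic functions}
If $V$ is a sum of independent centered real variables bounded by $\tau$, a third order Taylor expansion of each factor gives
\[
\big|\E[e^{iV}]-e^{-\E[V^2]/2}\big|\le\tau\,\E[V^2].
\]
Let $U=\alpha\Lambda_n(X)+\beta\Lambda_n(Y)$ with $\alpha,\beta\in\{-1,0,1\}$, and let $\tilde U$ be its analogue for $\tilde\Lambda_n$. The functions $s\mapsto e^{is}$ and $s\mapsto e^{-s^2/2}$ are $1$-Lipschitz. Hence, by \eqref{eq.block}, for fixed $X$ and $Y$,
\[
\big|\E[e^{iU}]-e^{-\E[U^2]/2}\big|\le2\,\E[(U-\tilde U)^2]^{1/2}+8\|w\|_\infty\sqrt{\varepsilon_n}\,\E[\tilde U^2].
\]
By \eqref{eq.pars} and \eqref{eq.trunc}, the right-hand side tends to zero in $L^1(\mathbb T^2)$. Setting $\Gamma_n:=e^{-\sigma_w^2\psi_n/4}$ and using Lemma \ref{lem.cov}, we get
\begin{equation}\label{eq.two}
\E_{X,Y}\left|\E[e^{iU}]-\Gamma_n(X)^{|\alpha|}\Gamma_n(Y)^{|\beta|}\right|\longrightarrow0.
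\end{equation}
As in \cite{SZ54}, we now write
\[
\E|\Delta_n|^2=\E_{X,Y}\Big[g(X)g(Y)\,\E\big[(e^{i\Lambda_n(X)}-\Gamma_n(X))(e^{-i\Lambda_n(Y)}-\Gamma_n(Y))\big]\Big].
\]
Expand the inner product. By \eqref{eq.two}, each of the four terms equals $\pm\Gamma_n(X)\Gamma_n(Y)$ up to an error tending to zero in $L^1(\mathbb T^2)$, and the signs cancel. This proves Theorem \ref{theo.clt}.\qed

\section{Counting zeros without anti-concentration}\label{sec.det}

This section is entirely deterministic.

\begin{theorem}\label{theo.det}
Let $f\not\equiv0$ be a trigonometric polynomial of degree at most $n$, and let $N(x):=\NN(f,[x,x+2\pi/n))$. For all $\delta>0$ and $K\ge0$,
\[
\E_X\left[(N(X)-K)_+\right]\le25\,\PP_X(|f(X)|<\delta)+e^{50-2K}\,\frac{\|f\|_2^2}{\delta^2}.
\]
\end{theorem}

\begin{proof}
{\it Zeros near a point where $f$ is not small.} Define $M\ge0$ by
\[
M(x)^2:=\sum_{p\ge0}2^{-p}n^{-2p}|f^{(p)}(x)|^2.
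\]
Since $\|f^{(p)}\|_2\le n^p\|f\|_2$, we have $\|M\|_2^2\le2\|f\|_2^2$. Moreover $|f^{(p)}(x)|\le(\sqrt2\,n)^pM(x)$, so Taylor's formula gives
\[
|f(x+z/n)|\le M(x)e^{\sqrt2|z|},\qquad z\in\mathbb C.
\]
Suppose that $|f(x)|\ge\delta$. By Jensen's formula on the disc of radius $eR$, the function $z\mapsto f(x+z/n)$ has at most $\log(M(x)/\delta)+\sqrt2\,eR$ zeros in $\{|z|\le R\}$. As $2\sqrt2\,\pi e<25$, for every integer $\ell\ge1$ we obtain
\begin{equation}\label{eq.jensen}
\NN\big(f,[x,x+2\pi\ell/n)\big)\le25\ell+\log(M(x)/\delta).
\end{equation}

{\it Runs of bad points.} Fix $y\in\mathbb T$ and let $x_j:=y+2\pi j/n$ for $j\in\mathbb Z/n\mathbb Z$. Call $j$ good if $|f(x_j)|\ge\delta$, and bad otherwise. We claim that
\begin{equation}\label{eq.grid}
\sum_j(N(x_j)-K)_+\le25\,\#\{j\ \text{bad}\}+\frac{e^{50-2K}}{2\delta^2}\sum_jM(x_j)^2.
\end{equation}
If all indices are bad, this is clear, because the left-hand side is at most $2n$. Otherwise, for each good $j$, let $\ell_j$ be the least positive integer such that $j+\ell_j$ is good. The runs $\{j,\dots,j+\ell_j-1\}$ partition $\mathbb Z/n\mathbb Z$, and $\sum_{j\ \mathrm{good}}(\ell_j-1)$ is the number of bad indices. The function $s\mapsto(s-K)_+$ is superadditive on $[0,\infty)$, and $(\log r)_+\le r^2/2$. So \eqref{eq.jensen} gives
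\begin{align*}
\sum_{i=j}^{j+\ell_j-1}(N(x_i)-K)_+&\le\big(25\ell_j+\log(M(x_j)/\delta)-K\big)_+\\
&\le25(\ell_j-1)+\frac{e^{50-2K}}{2\delta^2}M(x_j)^2.
\end{align*}
Summing over the good indices proves \eqref{eq.grid}. To conclude, divide \eqref{eq.grid} by $n$ and average over $y$.
\end{proof}

\section{Uniform integrability and universality}\label{sec.ui}

Fix a countable dense subset $\mathcal D$ of $\mathcal C(\mathbb T,\mathbb R)\times\mathcal C([0,1],\mathbb C)$ made of pairs of Lipschitz functions. In the next criterion, $n$ may be restricted to any infinite set of integers.

\begin{prop}\label{pro.crit}
Let $(c_{k,n})$ be deterministic, with $\sup_n\frac1n\sum_{k\le n}|c_{k,n}|^2<\infty$. Let $(\psi_n)$ be any sequence of non-negative functions which is bounded in $L^1(\PP_X)$ and satisfies the limit relation in (B.3). If $\Delta_n(g,w)\to0$ for all $(g,w)\in\mathcal D$, then \eqref{eq.lln} holds for every interval $I\subset[0,2\pi]$.
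\end{prop}

\begin{proof}
By \eqref{eq.pars} and the bound on $\|\psi_n\|_1$, the maps $\Delta_n$ are equicontinuous at every point. Hence $\Delta_n(g,w)\to0$ for all continuous $g$ and $w$. Fix a continuous $g\ge0$ with $\E_X[g(X)]=1$, and let $\mathbb Q:=g\,\PP_X$.

\smallskip
{\it Convergence in distribution.} By Parseval's identity, the quantities $\E_X\int_0^{2\pi}|S_n^{(p)}(t)|^2dt$, $p=0,1,2$, are bounded. The Sobolev space $H^2([0,2\pi])$ embeds compactly in $\mathcal C^1([0,2\pi])$, so the laws of $S_n$ under $\mathbb Q$ are tight in $\mathcal C^1([0,2\pi])$.

Every subsequence has a further subsequence along which $\psi_n(X)$ converges in law under $\mathbb Q$, to a variable $\Psi$ with values in $(0,\infty)$. Along it, \eqref{eq.fdd} and $\Delta_n\to0$ show that $S_n$ converges in law to $\sqrt{\Psi/2}\,Z$. Here $Z$ is the centered stationary Gaussian process with covariance $\sin(t)/t$, independent of $\Psi$.

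Almost surely, $Z$ does not vanish at $0$ or $2\pi$, and by Bulinskaya's lemma its zeros are simple. The number of zeros is locally constant in $\mathcal C^1$ near such a function. Moreover, Rice's formula gives $\E[\NN(Z,[0,2\pi))]=2/\sqrt3$; see \cite{AW09} for both facts. Since the factor $\sqrt{\Psi/2}$ does not affect the zeros, the full sequence
\[
N_n:=\NN(S_n,[0,2\pi))=\NN\big(f_n,[X,X+2\pi/n)\big)
\]
converges in law under $\mathbb Q$ to $\NN(Z,[0,2\pi))$.

\smallskip
{\it Uniform integrability.} Taking $g=1$ above, we see that the laws of $S_n(0)$ under $\PP_X$ are tight and that none of their limit points has an atom at zero. Therefore
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP_X(|S_n(0)|<\delta)=0,
\]
and in particular $f_n\not\equiv0$ for large $n$. Apply Theorem \ref{theo.det} to $f_n/\sqrt n$, whose $L^2$ norm is bounded. Letting $n\to\infty$, then $K\to\infty$, then $\delta\to0$, we obtain
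\[
\lim_{K\to\infty}\limsup_{n\to\infty}\E_X[(N_n-K)_+]=0.
\]
As $g$ is bounded, it follows that $\E_X[g(X)N_n]\to2/\sqrt3$.

\smallskip
{\it Conclusion.} Let $\zeta$ run over the zeros of $f_n$ in $\mathbb T$, of which there are at most $2n$. By the uniform continuity of $g$,
\[
\E_X[g(X)N_n]=\sum_\zeta\frac1{2\pi}\int_{\zeta-2\pi/n}^{\zeta}g(x)\,dx=\frac1n\sum_\zeta g(\zeta)+o(1).
\]
Thus $\frac1n\sum_\zeta\delta_\zeta$ converges weakly to $\frac2{\sqrt3}\PP_X$, which gives \eqref{eq.lln}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.mdep}]
Condition (B.2) and $m_n=o(\sqrt n)$ imply \eqref{eq.lind}, so we may assume the latter. By Theorem \ref{theo.clt} and a diagonal argument, every subsequence has a further subsequence along which the hypotheses of Proposition \ref{pro.crit} hold almost surely; recall that $\|\psi_n\|_1=1$. Hence \eqref{eq.lln} holds in probability. Since $\NN(f_n,I)/n\le3$, it holds in $L^1$.
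\end{proof}

\section{Optimality of the threshold}\label{sec.sharp}

We prove Theorem \ref{theo.sharp}. Let $L:=\lceil\kappa\sqrt n\rceil$, so that $L-1\le\lfloor\kappa\sqrt n\rfloor$. Both examples use blocks of $L$ coefficients which oscillate at a common random frequency. Such a block contributes to $f_n$ mostly on arcs of length about $1/L$, and only about $n/L$ blocks are available to cover the circle.

\subsection{Bounded coefficients}
Let $\alpha\in(0,1)$ and $\lambda\in(0,1]$ be parameters, and let $s(y):=\mathrm{sign}(\cos y)$. The Fourier coefficients of $s$ satisfy $\hat s(0)=0$ and $|\hat s(h)|\le1/|h|$. Put $n':=\lfloor(1-\alpha)n\rfloor$ and cut $\{1,\dots,n'\}$ into at most $n/L+1$ intervals $B_j$ of length at most $L$. Define
\[
a_{k,n}:=\lambda^{-1/2}\,\epsilon_j\,s(k\theta_j+\phi_j),\qquad k\in B_j,
\]
where the $\epsilon_j$ are Bernoulli variables of parameter $\lambda$ and the $\theta_j,\phi_j$ are uniform on $\mathbb T$. For $k>n'$, let $a_{k,n}$ be a symmetric sign. All these auxiliary variables are independent.

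For $k\ne l$, the pair $(k\theta_j+\phi_j,l\theta_j+\phi_j)$ is uniform on $\mathbb T^2$. So the array is $(L-1)$-dependent, bounded by $\lambda^{-1/2}$, centered and uncorrelated with unit variance. For $\lambda=1$ it consists of pairwise independent signs. Write $f_n=f_n^-+f_n^+$, where $f_n^-$ collects the terms with $k\le n'$.

\smallskip
{\it The low frequencies are negligible in probability.} Let $D_j(y):=\sum_{k\in B_j}e^{iky}$. Integrating over the $\phi_j$, we find
\[
\E\Big[\Big|\sum_{k\le n'}a_{k,n}e^{ikx}\Big|^2\,\Big|\,(\epsilon_j,\theta_j)_j\Big]=\sum_j\frac{\epsilon_j}{\lambda}\sum_{h\ne0}|\hat s(h)|^2|D_j(x+h\theta_j)|^2.
\]
For $h\ne0$, the point $x+h\theta_j$ is uniform. Since $|D_j(y)|\le\min(L,\pi/|y|)$ on $[-\pi,\pi]$, we have $\E|D_j(x+h\theta_j)|^{3/2}=O(\sqrt L)$. We use the conditional Jensen inequality, the subadditivity of $r\mapsto r^{3/4}$ and the convergence of $\sum_h|\hat s(h)|^{3/2}$, and we argue in the same way for $(b_{k,n})$. For large $n$ and all $x$, this gives
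\begin{equation}\label{eq.low}
\E\left|\frac{f_n^-(x)}{\sqrt n}\right|^{3/2}\le\frac{C\lambda^{1/4}}{n^{3/4}}\cdot\frac nL\cdot\sqrt L\le C\lambda^{1/4}\kappa^{-1/2},
\end{equation}
where $C$ is an absolute constant.

\smallskip
{\it The high frequencies force sign changes.} For fixed $x$, the pair
\[
n^{-1/2}\big(f_n^+(x),f_n^+(x+\pi/n)\big)
\]
converges in law, by Lindeberg's theorem, to a centered Gaussian vector $(Z_1,Z_2)$. Its variances equal $\alpha$ and its covariance is $\int_{1-\alpha}^1\cos(\pi t)dt=-\sin(\pi\alpha)/\pi$. The correlation tends to $-1$ as $\alpha\to0$. So we can choose $\alpha$, and then $\delta>0$, depending only on $\varepsilon$, such that
\[
\PP\big(Z_1Z_2<0,\ |Z_1|>\delta,\ |Z_2|>\delta\big)\ge1-\varepsilon/4.
\]
Next choose $\lambda$ such that $2C\lambda^{1/4}\kappa^{-1/2}\delta^{-3/2}\le\varepsilon/4$. The choice $\lambda=1$ is possible when $\kappa$ is large. By \eqref{eq.low} and Markov's inequality, for every $x$,
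\[
\liminf_{n\to\infty}\PP\big(f_n(x)f_n(x+\pi/n)<0\big)\ge1-\varepsilon/2.
\]
Finally, $\NN(f_n,[0,2\pi))\ge2n\,\PP_X\big(f_n(X)f_n(X+\pi/n)<0\big)$, and Fatou's lemma proves (i).

\subsection{Strictly stationary coefficients}
For $j\in\mathbb Z$, let $\epsilon_j$ be Bernoulli of parameter $1/L$, let $\theta_j$ be uniform on $\mathbb T$, and let $\gamma_j,\zeta_j$ be standard circular complex Gaussian variables, all of them independent. Set
\[
c_{k,n}:=\frac1{\sqrt2}\Big(\gamma_k+\sum_{j=k-L+1}^k\epsilon_j\zeta_je^{i(k-j)\theta_j}\Big).
\]
This sequence is strictly stationary, $(L-1)$-dependent, centered and uncorrelated, with $\E|c_{k,n}|^2=1$. Given $(\epsilon_j,\theta_j)_j$, it is circular Gaussian. The conditional variance of $c_{k,n}$ is $(1+\beta)/2$ with $\beta$ binomial of parameters $(L,1/L)$, so each moment is bounded uniformly in $n$.

Let $I_j:=[j,j+L)\cap\{1,\dots,n\}$. The conditional variances of $f_n(x)$ and $f_n'(x)$ are $nR_0/4$ and $n^3R_1/4$, where
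\[
R_p:=\frac1n\sum_{k=1}^n\Big(\frac kn\Big)^{2p}+\frac1n\sum_j\epsilon_j\Big|\sum_{k\in I_j}\Big(\frac kn\Big)^pe^{ik(x+\theta_j)}\Big|^2,\qquad p=0,1.
\]
The law of $(R_0,R_1)$ does not depend on $x$, so we take $x=0$. Since $R_0\ge1$, Rice's formula applies conditionally and gives
\begin{equation}\label{eq.rice}
\E[\NN(f_n,[0,2\pi])]/n\le2\,\E\sqrt{R_1/R_0}.
\end{equation}

For $1\le j\le n$, put $s_j:=(j/n)^2$ and $\omega_j:=\frac{\epsilon_j}n\big|\sum_{k=0}^{L-1}e^{ik\theta_j}\big|^2$. The $\omega_j$ are i.i.d.\ with mean $1/n$. With $\bar s:=\frac1n\sum_js_j$, set
\[
R_0':=1+\sum_{j=1}^n\omega_j,\qquad R_1':=\bar s+\sum_{j=1}^ns_j\omega_j,\qquad R:=R_1'/R_0'\in[0,1].
\]
We have $\E|R_p-R_p'|=O(L/n)$. Indeed, there are fewer than $2L$ incomplete non-empty blocks $I_j$, and each contributes $O(1/n)$. In a complete block, replacing $k/n$ by $j/n$ costs at most $2L/n^2$, by the Parseval and Cauchy--Schwarz inequalities in $\theta_j$. As $|R_1/R_0-R|\le|R_1-R_1'|+|R_0-R_0'|$, it follows that $\E\sqrt{R_1/R_0}=\E\sqrt R+o(1)$.

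Now $R=\bar s+\sum_j(s_j-\bar s)p_j$, where the variables $p_j:=\omega_j/R_0'$ are exchangeable. Hence $\E[R]=\bar s\to1/3$ and
\[
\Var(R)=\big(\E[p_1^2]-\E[p_1p_2]\big)\sum_{j=1}^n(s_j-\bar s)^2.
\]
The last sum is equivalent to $4n/45$, and $\E[p_1p_2]\le\E[\omega_1\omega_2]=n^{-2}$. The event
\[
\Big\{\epsilon_1=1,\ |\theta_1|\le1/L,\ \sum_{j\ge2}\omega_j\le2\Big\}
\]
has probability at least $1/(2\pi L^2)$, which is of order $1/n$. On this event $\omega_1\ge L^2/(4n)\ge\kappa^2/4$, so that $p_1\ge\kappa^2/(12+\kappa^2)$. Therefore $\liminf\Var(R)>0$. The second derivative of $\sqrt r$ is at most $-1/4$ on $(0,1]$, whence $\E\sqrt R\le\sqrt{\bar s}-\Var(R)/8$. Together with \eqref{eq.rice}, this proves (ii).\qed

\section{Extension to stationary sequences}\label{sec.stat}

Throughout this section $g$ is continuous and $w$ is Lipschitz. We write $W_n[v]$ for the sum $W_n$ built from a sequence $v=(v_k)_{k\in\mathbb Z}$. If $v$ is strictly stationary and square integrable, and $j\in\mathbb Z$ is fixed, then almost surely
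\begin{equation}\label{eq.shift}
\big\|W_n[(v_{k-j})_k]-e^{ijX}W_n[v]\big\|_2\longrightarrow0.
\end{equation}
Indeed, by Parseval's identity, the square of this norm is at most a constant times $n^{-3}\sum_{k\le n}|v_k|^2+n^{-1}\sum_{|r|\le|j|}(|v_r|^2+|v_{n+r}|^2)$, which tends to zero by the ergodic theorem.

\subsection{An almost sure Central Limit Theorem}
Peligrad and Wu \cite{PW10} proved a central limit theorem under $\PP$, at almost every fixed frequency, for regular adapted sequences. We need the statement in which the roles are exchanged: the coefficients are frozen and the frequency is random. It is known for independent and for Gaussian coefficients \cite{SZ54,AP21,APP22}. Our proof combines the martingale decomposition used in \cite{PW10} and McLeish's product \cite{McL74} with Bessel's inequality.

\begin{theorem}\label{theo.sz}
Let $(u_k)$ be a regular sequence with spectral density $\psi$, and define $\Delta_n$ with $c_{k,n}=u_k$ and $\psi_n=\psi$. Then $\Delta_n(g,w)\to0$ almost surely.
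\end{theorem}

\begin{proof}
{\it Reduction to bounded martingale differences.} We work on the system of Section \ref{sec.regular}. Let $P_0:=\E[\,\cdot\,|\FF_0]-\E[\,\cdot\,|\FF_{-1}]$ and $d_j:=P_0u_j$. By regularity, we have the orthogonal expansion
\[
u_k=\sum_{j\in\mathbb Z}d_j\circ T^{k-j},\qquad \sum_j\E|d_j|^2=\E|u_0|^2.
\]
It gives $\E[u_h\bar u_0]=\sum_j\E[d_{j+h}\bar d_j]$, so $(u_k)$ has the spectral density
\begin{equation}\label{eq.psi}
\psi(x)=\E|D(x)|^2,\qquad D(x):=\sum_jd_je^{ijx}\in L^2(\PP\otimes\PP_X).
\end{equation}
Given $J\ge1$, replace $d_j$ by $\tilde d_j:=P_0(d_j\ind_{\{|d_j|\le J\}})$ for $|j|\le J$, and by $\tilde d_j:=0$ otherwise. This defines $\tilde u_k$, $\tilde\psi$ and $\tilde\Delta_n$. We have $\varepsilon_J^2:=\sum_j\E|d_j-\tilde d_j|^2\to0$ as $J\to\infty$, and
\[
\E|u_0-\tilde u_0|^2=\varepsilon_J^2,\qquad \big\|\psi^{1/2}-\tilde\psi^{1/2}\big\|_2\le\varepsilon_J.
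\]
By \eqref{eq.pars} and the ergodic theorem, $\limsup_n|\Delta_n-\tilde\Delta_n|\le C(g,w)\,\varepsilon_J$ almost surely. We may thus assume that the $d_j$ are bounded and vanish for $|j|>J$. From now on, $C$ denotes deterministic constants independent of $n$.

By \eqref{eq.shift}, almost surely $\|\Lambda_n-\sum_{k\le n}V_k\|_2\to0$, where
\[
V_k(x):=\frac1{\sqrt n}\re\left(w(k/n)e^{ikx}\,D(x)\circ T^k\right).
\]
For each $x$, the $V_k(x)$ are martingale differences for $(\FF_k)$, bounded by $C/\sqrt n$. Their sum of squares is
\[
\frac1{2n}\sum_{k=1}^n|w(k/n)|^2\,|D(x)|^2\circ T^k+\frac1{2n}\re\sum_{k=1}^nw(k/n)^2e^{2ikx}\,D(x)^2\circ T^k.
\]
The first term converges almost surely to $\sigma_w^2\psi(x)/2$, uniformly in $x$. To see this, apply the ergodic theorem to the finitely many products $d_j\bar d_{j'}$ and approximate $|w|^2$ by step functions. The second term has $O(n)$ Fourier coefficients of size $O(1/n)$, so it tends to zero in $L^2(\PP_X)$.

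\smallskip
{\it The product.} Let $\Pi_k:=\prod_{l=1}^k(1+iV_l)$, with $\Pi_0:=1$. Then $|\Pi_k|\le C$ for $k\le n$. Since $e^{iy}=(1+iy)\exp(-y^2/2+O(|y|^3))$ near zero, we obtain that almost surely
\[
\Delta_n(g,w)=M_n-M_0+o(1),\qquad M_k:=\E_X[\varphi(X)\Pi_k(X)],
\]
where $\varphi:=g\,e^{-\sigma_w^2\psi/4}$ is bounded and deterministic. For fixed $n$, the sequence $(M_k)_{0\le k\le n}$ is a martingale, with increments $i\,\E_X[\varphi\,\Pi_{k-1}V_k]$.

\smallskip
{\it The quadratic variation.} For $F\in L^2(\PP_X)$, let $Q_k(F)$ be the sum of $|\hat F(q)|^2$ over the integers $q$ with $\big||q|-k\big|\le J$. The spectrum of $V_k$ lies in this set of integers, so
\[
|M_k-M_{k-1}|^2\le\frac Cn\,Q_k(\varphi\,\Pi_{k-1}).
\]
Cut $\{1,\dots,n\}$ into $O(n^{2/3})$ intervals of length at most $h:=\lceil n^{1/3}\rceil$. On such an interval $B$, with first element $k_0$, we have $\|\Pi_{k-1}-\Pi_{k_0-1}\|_\infty\le Ch/\sqrt n$. Bessel's inequality gives $\sum_kQ_k(F)\le(2J+1)\|F\|_2^2$, and therefore
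\[
\sum_{k\in B}Q_k(\varphi\,\Pi_{k-1})\le2\sum_{k\in B}Q_k(\varphi\,\Pi_{k_0-1})+Ch\cdot\frac{h^2}n\le C.
\]
Consequently $\sum_{k\le n}|M_k-M_{k-1}|^2\le Cn^{-1/3}$. Burkholder's inequality \cite[Theorem 2.10]{HH80} now yields
\[
\E|M_n-M_0|^8\le C\,\E\Big[\Big(\sum_{k\le n}|M_k-M_{k-1}|^2\Big)^4\Big]\le Cn^{-4/3},
\]
and the Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{The singular component}

\begin{lemma}\label{lem.sing}
If $v$ is strictly stationary and square integrable, with a singular spectral measure $\mu$, then $\|W_n[v]\|_1\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Approximating in $L^2(\mu+\PP_X)$ the indicator of a $\mu$-null set of full Lebesgue measure, we find a trigonometric polynomial $q(x)=\sum_jq_je^{ijx}$ with $\|1-q\|_2\le\varepsilon$ and $\int|q|^2d\mu\le\varepsilon^2$. The stationary sequence $v'_k:=\sum_jq_jv_{k-j}$ satisfies $\E|v_0'|^2=\int|q|^2d\mu\le\varepsilon^2$. By \eqref{eq.shift}, almost surely,
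\begin{align*}
\|W_n[v]\|_1&\le\|(1-q)W_n[v]\|_1+\|qW_n[v]\|_2\\
&\le\varepsilon\|W_n[v]\|_2+\|W_n[v']\|_2+o(1).
\end{align*}
Using \eqref{eq.pars}, the ergodic theorem and Jensen's inequality, we get
\[
\E\Big[\limsup_n\|W_n[v]\|_1\Big]\le\varepsilon\|w\|_\infty\big(\E[|v_0|^2]^{1/2}+1\big).
\]
Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.stat}]
By the ergodic theorem applied to $u$ and to $v$, the averages $\frac1n\sum_{k\le n}|c_k|^2$ are almost surely bounded. By Theorem \ref{theo.sz} and Lemma \ref{lem.sing}, almost surely $\Delta_n(g,w)\to0$ for all $(g,w)\in\mathcal D$, where $\Delta_n$ is built from $(c_k)$ and $\psi_n=\psi$. As $\psi$ is integrable and positive almost everywhere, Proposition \ref{pro.crit} applies.
\end{proof}

\subsection{Mixing sequences and functions of Gaussian processes}

\begin{proof}[Proof of Corollary \ref{cor.stat}]
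(a) Take the shift on the canonical space and $\FF_k=\sigma(c_j,\ j\le k)$. The triviality of the tail implies ergodicity, and $u_k:=c_k-\E[c_0]$ is regular. The constant sequence $v_k:=\E[c_0]$ has its spectral measure concentrated at $0$.

It remains to see that $\psi>0$ almost everywhere. Here $d_j=0$ for $j<0$, and $d_{j_0}\ne0$ for some $j_0\ge0$. Hence
\[
F(x):=\E[D(x)\bar d_{j_0}]=\sum_{j\ge0}\E[d_j\bar d_{j_0}]e^{ijx}
\]
is a non-zero element of the Hardy space of the disc with square-summable coefficients. Such a function is non-zero almost everywhere on the circle \cite[Theorem 17.18]{Rud87}. We conclude from $|F|^2\le\psi\,\E|d_{j_0}|^2$.

(b) In law, $G_k=\sum_{j\in\mathbb Z}\alpha_j\xi_{k-j}$, where the $\xi_j$ are independent standard Gaussian variables and the $\alpha_j$ are the Fourier coefficients of $\sqrt{\psi_G}$. Represent the second copy in the same way with variables $\xi_j'$. Then $u_k:=c_k-\E[c_0]$ is regular for $\FF_k=\sigma(\xi_j,\xi_j',\ j\le k)$. If $(h_q)$ are the coefficients of $H$ in the orthonormal Hermite basis, the spectral density of $(u_k)$ is
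\[
\psi=2\sum_{q\ge1}h_q^2\,\psi_G^{*q}.
\]
If $\psi_G>0$ almost everywhere, so are all its convolution powers, and some $h_q$ with $q\ge1$ is non-zero. In general, $\chi:=\min(\psi_G,1)$ is even, so $\chi*\chi$ is continuous and positive at $0$. Hence $\psi_G^{*q}\ge\chi^{*q}>0$ everywhere for all large $q$. If $H$ is not a polynomial, then $h_q\ne0$ for some such $q$. In both cases $\psi>0$ almost everywhere, and Theorem \ref{theo.stat} applies with $v_k=\E[c_0]$.

(c) In law, each of $(a_k)$ and $(b_k)$ is the sum of two independent stationary Gaussian sequences, whose spectral measures are the absolutely continuous and the singular parts of the given one. As in (b), the absolutely continuous parts form a regular sequence $(u_k)$ with an almost everywhere positive density. The singular parts form $(v_k)$, and Theorem \ref{theo.stat} applies.
\end{proof}

\end{document}
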